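# Order tests for the glassy conductance of granular aluminium films: independent fluctuators or not?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the slow conductance relaxation of a disordered insulator can be ascribed to independent degrees of freedom. We show that the answer is given by four runs, in which two differently prepared states are subjected to two gate voltage steps in either order. One combination of the four conductances vanishes for every ensemble of independent two-state fluctuators acting additively, whatever their rates and the step amplitudes. Conversely, if it always vanishes, such an ensemble reproduces the mean conductance in every protocol. Higher tests allow for non-additive effects and bound the number of states of the independent units. A generic array of Coulomb-coupled grains fails all of them, up to an order set by its total number of charge configurations. The ageing reported in granular aluminium is not by itself a proof of correlations, but it can be submitted to a parameter-free check.

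## 1. Introduction

We present a theoretical study of the slow relaxation of the field effect "dip" in insulating granular films. We first recall what is known about its origin.

Grenet, Delahaye, Sabra and Gay [1] showed that the writing and erasure of the dip in granular Al are described by independent degrees of freedom, with a log-flat distribution of relaxation times, equal in both directions. They could not choose between a slow polarisation of the dielectric [2] and an electron Coulomb glass [3], and called for more selective experiments. The same erasure curve was then derived in a mean-field electron glass [4], while dips were obtained from atomic two-level systems [5] and from electronic clusters [6].

Later Grenet and Delahaye found that the growth of a new dip depends on the time elapsed since cooling [7, 8]. They concluded that isolated two-level systems are ruled out. As far as we know this is the strongest existing argument for correlated dynamics in granular Al. However it compares the data with one particular independent model, whose rates do not depend on the gate voltage. Independent two-level systems are known to display non-trivial memory effects [9], so one needs a criterion which applies to all such models at once.

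Here we give a necessary and sufficient criterion. Its ingredients come from other fields. The decay factor $\exp(-\int\lambda\,dt)$, which ignores the order of the applied stresses, underlies the "absence of memory" model of reliability theory [10]. The reduction used in section 3.2 is standard in realisation theory [11]. Matrix identities [12] have been used by Navascués and Vértesi to witness the bond dimension of quantum states [13]. Time series are known to bound the total dimension of a system [14], whereas we bound the size of each unit in an arbitrarily large ensemble.

Section 2 defines the models. The tests are established in section 3 and compared with the published phenomenology in section 4. No new measurement is reported.

## 2. Slow degrees of freedom and their measurement

### 2.1 Histories

The slow configuration $s$ of the sample takes a finite, arbitrarily large, number of values. Fast variables are assumed to follow it instantaneously. The row vector $\pi$ of its probabilities obeys

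$$\dot\pi=\pi L(u),\qquad (1)$$

where the setting $u$ comprises the gate voltage $V$, the temperature $T$ and any other control parameter. We put $k_B=1$ and $\beta=1/T$.

A *step* is a constant setting held for some time, and a *history* $H$ is a finite succession of steps, written from left to right. Its propagator satisfies $U_{HH'}=U_HU_{H'}$. Every run starts from the same distribution $\pi_0$, obtained in practice by warming the sample. If $g(s)$ is the conductance at the setting used for the reading, the mean result of the run is

$$G[H]=\pi_0U_H\,g.\qquad (2)$$

We extend this notation linearly, so that $G[H-H']=G[H]-G[H']$. In the following $P$ and $P'$ are two preparation histories. The read-out $R$ is a final history, possibly empty, together with the choice of the reading setting.

### 2.2 Independent units

We say that the sample consists of *independent units* if $s=(s_1,\dots,s_N)$ and the transition rates of each unit depend only on its own state and on $u$. This dependence is arbitrary. We assume no distribution of rates, no symmetry between forward and backward times, no linear response, and nothing about $\pi_0$.

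The conductance has *degree* $p$ if it is a sum of terms each involving at most $p$ units. The additive case is $p=1$. The relaxation model of [1] consists of two-state units with $p=1$.

## 3. Order tests

### 3.1 Identities obeyed by independent units

Exchanging two histories $A$ and $B$ changes the state even of a single fluctuator, so this alone tests nothing. Consider however a unit $\sigma=\pm1$, whose mean obeys $\dot m=-\lambda(u)[m-m_{eq}(u)]$. If two preparations are followed by the same history, the *difference* between their values of $m$ is multiplied by $\exp(-\int\lambda\,dt)$. This factor is the same for $AB$ and $BA$. For additive two-state units we thus have

$$\Delta\equiv G[PABR]-G[PBAR]-G[P'ABR]+G[P'BAR]=0.\qquad (3)$$

This is the *four-run test*. If $\Delta\neq0$, any such model misses at least one of the four results by $|\Delta|/4$ or more.

To generalise it we introduce the alternating sum over permutations

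$$S_{2d}(A_1,\dots,A_{2d})=\sum_{\varpi}\mathrm{sgn}(\varpi)\,A_{\varpi(1)}\cdots A_{\varpi(2d)}.$$

The Amitsur–Levitzki theorem [12] states that $S_{2d}$ vanishes on any $2d$ matrices of size $d\times d$, and hence on smaller ones. The *test of order* $(d,p)$ is the condition

$$G\big[(P-P')\,S^{(1)}_{2d}\cdots S^{(p)}_{2d}\,R\big]=0,\qquad (4)$$

where each factor is built from its own $2d$ histories. Equation (3) is the case $(1,1)$.

**Result 1.** *Suppose that the sample consists of independent units having at most $k+1$ states each, and that its conductance has degree $p$. Then Eq. (4) holds with $d=k^p$, for all choices of histories.*

*Proof.* Decompose the functions of $s_a$ into the constants and a complement $F_a$, of dimension at most $k$. For a set $\Sigma$ of units let $F_\Sigma=\bigotimes_{a\in\Sigma}F_a$. The functions of degree $j$ form the space $\mathcal F_j=\bigoplus_{|\Sigma|\le j}F_\Sigma$.

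By independence, $U_H$ is a tensor product of one-unit propagators, each of which preserves the constants. It therefore maps $F_\Sigma$ into $F_\Sigma\oplus\mathcal F_{|\Sigma|-1}$. On the quotient $\mathcal F_j/\mathcal F_{j-1}$ all the propagators are thus block diagonal, with the same blocks, of size at most $k^j$.

For $1\le j\le p$ these sizes do not exceed $d$, so each factor $S_{2d}$ maps $\mathcal F_j$ into $\mathcal F_{j-1}$. Since $U_Rg\in\mathcal F_p$, the $p$ factors turn it into a constant. This constant is annihilated by $\pi_0(U_P-U_{P'})$, whose entries sum to zero. ∎

For two-state units $d=1$ whatever $p$ is. For instance the eight runs contained in $G[(P-P')(AB-BA)^2R]$ cancel even if the conductance contains arbitrary pair terms. A non-linear influence of the fluctuators on the current can thus be told apart from an interaction between their dynamics.

### 3.2 The four-run test is complete

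One may wonder whether a sample could pass the test (3) and still reveal its correlations in some other protocol. For mean conductances this is impossible.

**Result 2.** *Suppose that at each setting the dynamics (1) is irreducible and obeys detailed balance. The following statements are equivalent:*

*(i) Eq. (3) holds for all $P$, $P'$, $R$ and all single steps $A$, $B$;*

*(ii) there is one ensemble of independent two-state units, with an additive conductance, which gives the same $G[H]$ as the sample for every history and every reading setting.*

*Proof.* Result 1 shows that (ii) implies (i). Assume now (i).

Let $\mathcal X$ be the span of all vectors $\pi_0(U_P-U_{P'})$. Let $\mathcal N$ be the set of $x\in\mathcal X$ such that $xU_Rg=0$ for every read-out. Both spaces are invariant under all propagators, and hence under all $L(u)$.

Statement (i) says that $U_AU_B-U_BU_A$ maps $\mathcal X$ into $\mathcal N$. Differentiating with respect to the two durations, we find that the maps induced by the $L(u)$ on $\mathcal X/\mathcal N$ commute.

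By detailed balance and irreducibility, $L(u)$ is diagonalisable on zero-sum vectors, with strictly negative eigenvalues. These properties pass to invariant subspaces and to quotients. The induced maps therefore have a common eigenbasis, independent of $u$, with eigenvalues $-\lambda_a(u)<0$.

The vector $\pi(t)-\pi_0$ lies in $\mathcal X$, as one sees by taking $P'$ empty. So does its limit $\pi_{eq}(u)-\pi_0$ after a long step. Let $x_a(t)$ and $x_a^{eq}(u)$ be their coordinates in the eigenbasis. From $\dot\pi=(\pi-\pi_{eq})L$ we get

$$\dot x_a=-\lambda_a(u)\,[x_a-x_a^{eq}(u)],\qquad x_a(0)=0.$$

Since $g$ vanishes on $\mathcal N$, we also have $G=\pi_0g+\sum_a g_ax_a$, with coefficients depending only on the reading setting.

Probability vectors form a bounded set, so we can choose $C>|x_a^{eq}(u)|$ for all $a$ and $u$. Take independent units $\sigma_a=\pm1$, initially unbiased, which jump to the state $\pm1$ at the positive rates

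$$\tfrac12\lambda_a(u)\,[1\pm x_a^{eq}(u)/C].$$

Their means equal $x_a/C$ at all times. With the conductance $\pi_0g+C\sum_ag_a\sigma_a$ they reproduce every $G[H]$. ∎

### 3.3 Coulomb-coupled grains

We now apply the tests to the charges of the granular metal itself. The grains carry integer charges $n=(n_i)$, with energy

$$E(n;V)=\tfrac12\,(n-q-\gamma V)\cdot K\,(n-q-\gamma V).$$

Here $K$ is the positive definite charging matrix, $q$ the offset charges and $\gamma\ne0$ the gate coupling. We keep a finite set of $M\ge3$ configurations, connected by single-electron hops. A hop $e$ from $n$ to $n'$ has the orthodox rate $\nu_e\,w(\beta\,\delta E)$, where $\delta E$ is its energy cost and $w(x)=x/(e^x-1)$. The prefactor $\nu_e>0$ is the same in both directions.

With $\mu=n'-n$ and $\bar n=(n+n')/2$ we have

$$\delta E=\alpha_e(V-V_e),\qquad \alpha_e=-\mu\cdot K\gamma,\qquad V_e=\frac{\mu\cdot K(\bar n-q)}{\mu\cdot K\gamma}.$$

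We call the array *generic* if all $\alpha_e$ are non-zero and different pairs $\{n,n'\}$ have different crossing voltages $V_e$.

This holds for almost every $(K,q)$. The condition $\alpha_e=0$ defines a hyperplane of matrices $K$. If two hops have non-parallel $\mu$, then $V_e-V_f$ is a non-constant affine function of $q$. If they have the same $\mu$ up to sign, their midpoints differ, and $V_e=V_f$ requires $\mu\cdot K(\bar n_e-\bar n_f)=0$, which is again a hyperplane. It is the interaction between grains which makes the crossing voltage of a given hop depend on all the other charges.

**Result 3.** *Consider a generic array at a fixed $T>0$, with $V$ restricted to any open interval, and any non-constant $g(n)$. For every $d\le M-2$ and every $p$, some choice of histories violates Eq. (4).*

*Proof.* Let $\mathcal D$ be the space of zero-sum row vectors, of dimension $M-1$. Let $\mathcal A$ be the span of all propagators restricted to $\mathcal D$. It is a finite-dimensional algebra and contains $L(V)$ for each allowed $V$. We first show that it contains every linear map of $\mathcal D$.

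Let $\mathbf e_n$ be the unit row vectors, $v_e=\mathbf e_n-\mathbf e_{n'}$ and $x_e=\beta\alpha_e(V-V_e)$. Using $w(-x)=w(x)+x$, the generator reads

$$L(V)=\sum_e\nu_e\left[-w(x_e)\,v_e^{\sf T}v_e+x_e\,\mathbf e_{n'}^{\sf T}v_e\right],\qquad (5)$$

where each pair $\{n,n'\}$ is counted once. This function is meromorphic in $V$. The poles of the term $e$ lie on the line $\mathrm{Re}\,V=V_e$, so different terms share no pole. The residue at $x_e=2\pi i$ is a non-zero multiple of $v_e^{\sf T}v_e$.

A linear form which vanishes on $\mathcal A$ vanishes on $L(V)$ in an interval. By analytic continuation it vanishes for all $V$, and hence on the residues. Thus $v_e^{\sf T}v_e\in\mathcal A$ for every $e$.

If two hops share a configuration, then $(v_e^{\sf T}v_e)(v_f^{\sf T}v_f)=\pm v_e^{\sf T}v_f$. Multiplying along paths of the connected graph, we obtain $v_e^{\sf T}v_f\in\mathcal A$ for all $e,f$. The $v_e$ span $\mathcal D$, so these maps span all linear maps of $\mathcal D$.

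Next choose a basis of $\mathcal D$, with matrix units $E_{ij}$. As $d+1\le M-1$, we can form

$$S_{2d}(E_{11},E_{12},E_{22},\dots,E_{dd},E_{d,d+1})=E_{1,d+1},$$

since every other ordering gives zero. Relabelling the basis gives $E_{d+1,1}$ in the same way. Alternating these two values, we get a non-zero product of $p$ factors. This product is linear in each of its arguments, and the propagators span $\mathcal A$. It therefore takes a non-zero value $Z$ on some choice of propagators.

Finally, the space $\mathcal X$ of section 3.2 is non-zero, because the equilibrium state depends on $V$. It is invariant under $\mathcal A$, so it equals $\mathcal D$. Hence $y=\pi_0(U_P-U_{P'})Z\ne0$ for some $P,P'$. The vectors $yU_R$ span $\mathcal D$, and $g$ is not constant, so $yU_Rg\neq0$ for some $R$. ∎

Combined with Result 1, this shows that any exact description of the array by independent units must satisfy

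$$k^p\ge M-1.\qquad (6)$$

No finite ensemble of independent two-state systems reproduces it, however non-linearly they act on the conductance. An additive description needs a unit with at least $M$ states, a number which grows exponentially with the number of grains.

### 3.4 Size of the signal in a large sample

Result 3 gives no magnitude, and signals from different regions of a film could cancel. We therefore compute the disorder average in a simple correlated model.

Slow fluctuators $\sigma_a=\pm1$ have the energy $-\sum_a h_a\sigma_a-\sum_{a<b}J_{ab}\sigma_a\sigma_b$ and heat-bath dynamics with fixed rates $\lambda_a<\Lambda$. The conductance is $G_0+\sum_a g_a\sigma_a$. Changing the gate voltage from $V_1$ to $V_2$ shifts $h_a$ by $\delta_a$.

The variables $h_a$ and $\ln\lambda_a$ have flat distributions, with total density $\rho$. The $J_{ab}$ have symmetric distributions, and $\eta$ denotes $\sum_b\langle J_{ab}^2\rangle$ per unit of $h_b$ and of $\ln\lambda_b$. All these variables are independent of each other and of the pairs $(g_a,\delta_a)$.

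The preparations are quenches from infinite temperature, followed by waits $t_e<t_e'$ at $V_1$. The steps $A$ and $B$ last $\tau$ each, at $V_2$ and $V_1$ respectively, and the reading is immediate.

**Result 4.** *The average of $\Delta$ vanishes at orders $J^0$ and $J^1$. For $\Lambda\to\infty$ at fixed times, its term of order $J^2$ is*

$$\Delta^{(2)}=-2\rho\eta\,\langle g\,\psi(\beta\delta)\rangle\left[\ln\frac{t_e'+2\tau}{t_e+2\tau}\,\ln(\Lambda\tau)+O(1)\right],\qquad (7)$$

*where $\psi(y)=2(\coth y-y/\sinh^2y)$.*

The derivation is given in the appendix. Without interactions, step $A$ changes the conductance by $\delta G\simeq2\rho\langle g\delta\rangle\ln(\Lambda\tau)$. For small shifts $\psi(y)\simeq4y/3$, so that

$$\frac{\Delta^{(2)}}{\delta G}\simeq-\frac{4\eta}{3T}\,\ln\frac{t_e'+2\tau}{t_e+2\tau}.\qquad (8)$$

The signal survives the random signs of the couplings and does not decay when all times are scaled up. The unknown sensitivities $g_a$ drop out of Eq. (8), which measures the dimensionless coupling $\eta/T$. The underlying mechanism is the slow opening of a dipole gap, known in amorphous dielectrics [15].

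## 4. Discussion

Let us gather the above results. Equation (3) characterises the relaxations which additive independent two-state fluctuators can produce. The higher tests bound the size of the independent units. Coulomb-coupled charges violate them, and weak couplings already give a non-zero average signal. We now turn to the experiments.

### 4.1 Comparison with the ageing measurements

Let $W(t_e;t)$ be the amplitude of a dip written at $V_2$ during $t$, after ageing for $t_e$ at $V_1$. Let $\mathcal E(t_e;t_w,t)$ be what remains of a dip written during $t_w$, after a further time $t$ back at $V_1$. These two protocols differ only by the order of their last two steps. Equation (3) thus requires that

$$\mathcal E(t_e;t_w,t)-W(t_e+t;\,t_w)\quad\text{be independent of }t_e.\qquad (9)$$

This holds for gate steps of any size, and involves only the kinds of curves measured in [7].

The data of [7] were also found to follow a superposition principle:

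$$\mathcal E(t_e;t_w,t)=W(t_e;t_w+t)-W(t_e+t_w;t).$$

Let us take it as exact. Assume that $W$ is continuous and tends to a limit $W_{old}(t)$ at large ages, and put $X=W-W_{old}$. By Eq. (9), the combination

$$X(t_e;t_w+t)-X(t_e+t_w;t)-X(t_e+t;t_w)$$

is independent of $t_e$. It tends to zero as $t_e\to\infty$, so it is zero. At a fixed total time $\theta$, the continuous function $t\mapsto X(\theta-t;t)$ is therefore additive, and hence linear. With $W_{young}(t)=W(0;t)$ we obtain

$$W(t_e;t)=W_{old}(t)+\frac{t}{t+t_e}\,\big[W_{young}(t+t_e)-W_{old}(t+t_e)\big].\qquad (10)$$

The two extreme writing curves fix all the others, with no parameter.

Suppose in addition that $W_{old}=a_0\ln t+\text{const}$ and that $X$ depends only on $t/t_e$. The bracket is then a constant $a_0c$, and

$$X=a_0c\,\frac{t}{t+t_e},\qquad \mathcal E=a_0\left[\ln\Big(1+\frac{t_w}{t}\Big)+\frac{c\,t_w}{t_e+t_w+t}\right].\qquad (11)$$

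The master curve of [1] is the limit $t_e\to\infty$. For $c>0$ the writing curve is S-shaped and its logarithmic derivative peaks at $t=t_e$. The extrapolated erasure time is $t_w\exp[c\,t_w/(t_e+t_w)]$, which exceeds $t_w$ in young samples. These are the qualitative features reported in [7, 8]. Erasure times of up to $3t_w$ [16] would correspond to $c\approx1.1$.

Isolated fluctuators can indeed give $c>0$. Let their rates depend on the asymmetry, with $\partial_h\ln\lambda=r(h)$, and quench them from an inverse temperature $\beta_0<\beta$. To first order in a shift $\delta$ applied at age $t_e$,

$$\delta m=\delta\,\beta\,\mathrm{sech}^2(\beta h)\,(1-e^{-\lambda t})+\delta\,r(h)\,(\tanh\beta h-\tanh\beta_0h)\,\lambda t\,e^{-\lambda(t+t_e)}.$$

Integration over flat distributions of $h$ and $\ln\lambda$ gives Eq. (11), with

$$c=\tfrac12\int r(h)\,(\tanh\beta h-\tanh\beta_0h)\,dh.$$

This is positive whenever the rate increases with $|h|$, as for activation over a barrier, where $r=\beta\tanh\beta h$.

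The existence of ageing is therefore not enough to exclude isolated two-level systems. The information lies in the shape of the curves. A departure from the logarithm starting as $(t/t_e)^b$ with $b\ne1$ would contradict Eq. (10). The slightly different slopes of young and old curves noted in [8] are incompatible with the scaling form (11), but are allowed by Eq. (10).

### 4.2 Can the electron glass be identified?

A violation of Eq. (3) would exclude every additive two-state model at once. Taking $A$ and $B$ at different temperatures extends this to independent activated modes such as those used in [16]. The eight-run test then shows whether pair terms in the conductance can be responsible. The test $(2,1)$, with 48 runs, does the same for independent three-state units.

If Eq. (3) always holds, Result 2 shows that no measurement of the mean conductance can establish correlations. The units it constructs may however be collective modes rather than localised defects.

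The tests probe independence, not the nature of the moving particles. Isolated slow electron hops would pass them, and interacting ions would not. In the model of [2], the polarisation modes around one island influence each other through its charge, so they are independent only to first order in the polarisation. The size of a violation therefore matters, and Eq. (8) converts it into a coupling strength when the coupling is weak.

### 4.3 Open questions

We have not reanalysed the data of [7, 8], and we do not claim to have decided which scenario applies to granular Al. Equations (9) and (10) are the natural first checks. In a dedicated experiment, any monitoring scan should be counted as part of the history $A$ or $B$ in which it occurs.

On the theoretical side, Result 3 asserts only that the signals are non-zero, and they are negligible when the charges relax quickly. Result 4 is perturbative. The magnitude of $\Delta$ in a strongly coupled Coulomb glass remains to be computed.

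## 5. Summary

The description of the conductance relaxation by independent degrees of freedom, previously supported by the fit of one master curve, is equivalent to a four-run identity when the units have two states and act additively. This identity needs no assumption on the distribution of rates or on the size of the perturbations. It belongs to a hierarchy which bounds the number of states of the independent units, and which a generic array of Coulomb-coupled grains violates up to its full number of configurations. The reported qualitative features of ageing are compatible with independence, which ties the measured curves together by a relation without any adjustable parameter.

## Appendix A

We derive here Eq. (7). We expand in $J$ for a finite system and then let the flat distributions become infinitely wide. The means obey

$$\dot m_a=-\lambda_a\Big[m_a-\Big\langle\tanh\beta\Big(h_a(t)+\sum_bJ_{ab}\sigma_b\Big)\Big\rangle\Big].$$

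The order $J^0$ drops out of $\Delta$ by Result 1. After averaging over the signs of the couplings, only terms in $J_{ab}^2$ remain up to second order. They are of two kinds.

The first comes from the second derivative of the hyperbolic tangent, with $\sigma_b^2=1$. It only modifies $m_{eq}(u)$ for an independent unit, and drops out of $\Delta$.

In the second, $a$ polarises $b$, which acts back on $a$. With $\chi_a(t)=\beta\,\mathrm{sech}^2\beta h_a(t)$, its contribution at the final time $t_f$ is

$$\sum_bJ_{ab}^2\int^{t_f}\!dt\,\lambda_ae^{-\lambda_a(t_f-t)}\chi_a(t)\int^t\!ds\,\lambda_be^{-\lambda_b(t-s)}\chi_b(s)\,m_a^{(0)}(s).$$

At any gate voltage $\int\chi_b\,dh_b=2$. The integration over $\ln\lambda_b$ gives the kernel

$$\phi(z)=\int_0^\Lambda e^{-\lambda z}d\lambda=\frac{1-e^{-\Lambda z}}{z}.$$

The average contribution is thus

$$2\eta\int^{t_f}\!dt\,\lambda_ae^{-\lambda_a(t_f-t)}\chi_a(t)\int^t\!ds\,\phi(t-s)\,m_a^{(0)}(s).\qquad (A1)$$

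Let the first step begin at $t=0$, so that $t_f=2\tau$. Between the two preparations, $m_a^{(0)}(s)$ differs by

$$\tanh(\beta h_a)\,[\,y(s+t_e)-y(s+t_e')\,],$$

where $y(z)=1-e^{-\lambda_az}$ for $z>0$ and $y=0$ otherwise. This difference does not depend on the order of the steps, which enters only through $\chi_a(t)$.

Subtracting $BA$ from $AB$ gives the factor $\chi_a(V_2)-\chi_a(V_1)$ for $0<t<\tau$, and its opposite for $\tau<t<2\tau$. With the variable $\xi=\tanh\beta(h+\delta)$, the integral over $h_a$ is

$$\int dh\,\tanh(\beta h)\,[\chi(V_2)-\chi(V_1)]=\int_{-1}^{1}\frac{\xi-\tanh\beta\delta}{1-\xi\tanh\beta\delta}\,d\xi=-\psi(\beta\delta).$$

Integrating over $\ln\lambda_a$, and putting $\theta=t_e+2\tau$, we find

$$\Delta^{(2)}=-2\rho\eta\,\langle g\psi(\beta\delta)\rangle\,[I(t_e)-I(t_e')],\qquad (A2)$$

where

$$I(t_e)=\int_0^\tau[Q(t)-Q(t+\tau)]\,dt,\qquad Q(t)=\int_0^{t+t_e}\phi(z)\,[\phi(2\tau-t)-\phi(\theta-z)]\,dz.$$

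It remains to take $\Lambda\to\infty$. The second term of $Q$ contributes to $I$ a positive amount bounded by

$$\int_0^\tau dt\int_{t+t_e}^{t+t_e+\tau}\frac{dz}{z(\theta-z)},$$

which is finite and independent of $\Lambda$.

In the first term of $Q$, the difference between the two ages is

$$\phi(2\tau-t)\,\ln\frac{t+t_e}{t+t_e'},$$

up to corrections exponentially small in $\Lambda$. Its integral over $0<t<\tau$ is bounded. Its integral over $\tau<t<2\tau$ enters $I$ with a minus sign and equals

$$\ln\frac{t_e+2\tau}{t_e'+2\tau}\,\ln(\Lambda\tau)+O(1).$$

Inserting this in (A2) gives Eq. (7).
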